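\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ex}{ex}

\title{A short proof of the unbalanced Zarankiewicz theorem \\ for bipartite subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The linear threshold of a bipartite graph measures how unbalanced a host graph avoiding it must be before its number of edges is forced to be linear. K\"odm\"on, Li, and Zeng proved that the subdivision of $K_{s,t}$ has linear threshold at most $2-1/s$, and that this value is approached as $t$ grows. We give a short self-contained proof of their theorem. The upper bound comes from choosing one pair in each neighborhood and then cutting one side of the host graph in half.

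The argument works for every graph or uniform hypergraph $H$: if $\ex(m,H)=O(m^\sigma)$ with $\sigma>1$, then the subdivision of $H$ has linear threshold at most $\sigma$.
\end{abstract}

\section{Introduction}

In the \textit{Zarankiewicz problem}, one bounds the number of edges of a bipartite graph $G=(U\sqcup V,E)$ that avoids a fixed bipartite graph $B$. Both graphs have a left and a right side, and a \textit{copy} of $B$ in $G$ must have its left side in $U$ and its right side in $V$. When $V$ is much larger than $U$, one expects a bound that is linear in $|V|$. Call $\sigma$ a \textit{linear exponent} of $B$ if for each $\epsilon>0$ there is $\delta>0$ such that
\begin{equation*}
    V\neq\emptyset,\quad |V|\geq\epsilon|U|^\sigma,\quad |E|\geq\delta|V| \qquad\Longrightarrow\qquad G \text{ contains a copy of } B.
\end{equation*}
Any number larger than a linear exponent is again one. Following K\"odm\"on, Li, and Zeng~\cite{KLZ}, the least linear exponent is called the \textit{linear threshold} of $B$. (Nothing below changes if ``least'' is read as an infimum.)

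The \textit{subdivision} $H'$ of a graph $H$ has the vertices of $H$ on the left and the edges of $H$ on the right, with each edge joined to its two endpoints. The purpose of this paper is to give a short proof of the main theorem of~\cite{KLZ}.

\begin{theorem}[K\"odm\"on--Li--Zeng]\label{main}
    Let $s\geq 1$ be an integer and put $\sigma_s=2-1/s$.
    \begin{itemize}
        \item[(i)] For every $t\geq 1$, the number $\sigma_s$ is a linear exponent of $K_{s,t}'$, so the linear threshold of $K_{s,t}'$ is at most $\sigma_s$.
        \item[(ii)] If $\sigma<\sigma_s$ and $t$ is large enough in terms of $s$ and $\sigma$, then the linear threshold of $K_{s,t}'$ is greater than $\sigma$.
    \end{itemize}
\end{theorem}

The difficulty lies in part (i). Its proof in~\cite{KLZ} regularizes $G$ by two iterative procedures and then adapts the counting argument of Conlon, Janzer, and Lee~\cite{CJL}, importing auxiliary results from~\cite{CJL,Janzer1}. Jiang and Longbrake~\cite{JL} developed the regularization approach further and applied it to longer subdivisions.

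There is also an earlier and shorter route, which is not mentioned in~\cite{KLZ}. If we view the neighborhoods $N(v)$, $v\in V$, as hyperedges on $U$, then a copy of $H'$ is what is known as a \textit{Berge-$H$}. Gerbner and Palmer~\cite[Theorem~5]{GP} showed that in a Berge-$K_{s,t}$-free multi-hypergraph on $m$ vertices, with $s\leq t$ and all hyperedges of size at least $s+t$, the sizes of the hyperedges sum to $O(m^{2-1/s})$. This implies part (i), and it is the closest earlier work that we know of. Their proof begins with a greedy bound on the \emph{number} of hyperedges. To bound the \emph{total size}, they treat small and large hyperedges separately, pack edge-disjoint matchings into the large ones, and regard the result as a properly edge-colored graph. They then prove an anti-Ramsey lemma that finds a rainbow $K_{s,t}$ inside a larger properly colored complete bipartite graph.

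\medskip

Our observation is that for $s\geq2$ none of these later steps is needed. The greedy bound already controls the total size, because it can be applied again to each half of $U$. Nothing about the structure of $K_{s,t}$ enters this argument, so it gives the following theorem. As usual, $\ex(m,H)$ is the largest number of edges in an $H$-free graph on $m$ vertices.

\begin{theorem}\label{general}
    Let $H$ be a graph with $h$ vertices and at least one edge. Suppose that $\sigma>1$ and $\ex(m,H)\leq cm^\sigma$ for all $m\geq1$. Then every bipartite graph $G=(U\sqcup V,E)$ with no copy of $H'$ satisfies
    \begin{equation}\label{eq:general}
        |E|\leq (h-1)|V|+C|U|^\sigma, \qquad\text{where}\quad C=\frac{(h-1)c}{1-(2/3)^{\sigma-1}}.
    \end{equation}
\end{theorem}

The coefficient $h-1$ is best possible, as complete bipartite graphs with $|U|=h-1$ show. Bounds of this kind were known for complete bipartite graphs~\cite{GP} and for cycles~\cite{GL}, but we are not aware of an earlier statement for general $H$.

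Section~\ref{sec_proof} contains complete proofs of both theorems. In Section~\ref{sec_remark} we record two further consequences of the argument.

\section{Linear thresholds via halving}\label{sec_proof}

We start with the greedy bound. The lemma and its proof are due to Gerbner and Palmer~\cite[Lemma~8]{GP}.

\begin{lemma}\label{greedy}
    Let $H$ be a graph with $h$ vertices and at least one edge. If $G=(U\sqcup V,E)$ has no copy of $H'$ and every vertex of $V$ has degree at least $h$, then $|V|\leq\ex(|U|,H)$.
\end{lemma}

\begin{proof}
    Go through the vertices $v\in V$ one at a time, and give each of them a pair in $N(v)$ that has not been given out before. At every moment, the pairs given out form an $H$-free graph on $U$, since a copy of $H$ together with the owners of its edges would be a copy of $H'$. In particular, this graph has no clique on $h$ vertices, so $N(v)$ contains a free pair when the turn of $v$ comes. We end with an $H$-free graph on $U$ that has $|V|$ edges.
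\end{proof}

The next step is a standard divide-and-conquer recursion. It is close in spirit to the method of Clarkson and Shor~\cite{CS}, where a weighted count is recovered from unweighted counts on subsets.

\begin{proof}[Proof of Theorem~\ref{general}]
    We use induction on $m=|U|$. If $m\leq1$, then $|E|\leq|V|$ and we are done, so let $m\geq2$. Deleting a vertex of $V$ of degree less than $h$ lowers the right side of \eqref{eq:general} by $h-1$ and the left side by at most $h-1$. We may therefore assume that there is no such vertex, and then $|V|\leq cm^\sigma$ by Lemma~\ref{greedy}.

    Split $U$ into parts $U_1,U_2$ whose sizes $m_1,m_2$ differ by at most one. Then $m_1,m_2\leq 2m/3$, so $m_1^\sigma+m_2^\sigma\leq(2/3)^{\sigma-1}m^\sigma$. Adding the induction hypotheses for the subgraphs induced on $U_1\sqcup V$ and $U_2\sqcup V$, we get
    \begin{align*}
        |E| &\leq 2(h-1)|V|+C(m_1^\sigma+m_2^\sigma)\\
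            &\leq (h-1)|V|+\left((h-1)c+(2/3)^{\sigma-1}C\right)m^\sigma = (h-1)|V|+Cm^\sigma. \qedhere
    \end{align*}
\end{proof}

We apply this together with the K\H{o}v\'ari--S\'os--Tur\'an bound~\cite{KST}, in the form
\begin{equation}\label{eq:kst}
    \ex(m,K_{s,t})\leq(s+t)\,m^{2-1/s}\qquad\text{for all } m,s,t\geq1.
\end{equation}
For completeness, here is the usual proof. In a $K_{s,t}$-free graph on $m$ vertices, any $s$ vertices have fewer than $t$ common neighbors, so $\sum_x\binom{d(x)}{s}\leq t\binom{m}{s}$. Hence $\sum_x\max\{d(x)-s,0\}^s\leq tm^s$, and by convexity the average degree is at most $s+t^{1/s}m^{1-1/s}$.

\begin{proof}[Proof of Theorem~\ref{main}]
    (i) We claim that every $G=(U\sqcup V,E)$ with no copy of $K_{s,t}'$ satisfies
    \begin{equation}\label{eq:main}
        |E|\leq(s+t-1)|V|+C|U|^{\sigma_s},
    \end{equation}
    where $C$ depends only on $s$ and $t$. For $s\geq2$ we have $\sigma_s>1$, and the claim is Theorem~\ref{general} combined with \eqref{eq:kst}. For $s=1$, no $u\in U$ has $t$ neighbors $w_1,\dots,w_t$ of degree greater than $t$: otherwise we could pick distinct vertices $u_j\in N(w_j)\setminus\{u\}$ one after another and obtain a copy of $K_{1,t}'$. So $|E|\leq t|V|+(t-1)|U|$, and the claim holds in this case too.

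    If $|V|\geq\epsilon|U|^{\sigma_s}$, then \eqref{eq:main} gives $|E|\leq(s+t-1+C/\epsilon)|V|$. Thus $\delta=s+t+C/\epsilon$ works.

    \smallskip

    (ii) We use a first moment computation as in~\cite{KLZ}, but with no deletion step. We may assume $\sigma\geq0$. Let $t>1/(\sigma_s-\sigma)$ and choose $\tau$ with $\sigma<\tau<\sigma_s-1/t$. Fix an integer $k\geq2$. For $m\geq k$, take $|U|=m$ and $|V|=\lceil m^\tau\rceil\leq2m^\tau$, and let the neighborhoods of the vertices of $V$ be independent uniformly random $k$-subsets of $U$. A given pair lies in a given neighborhood with probability at most $(k/m)^2$, so the expected number of copies of $K_{s,t}'$ is at most
    \begin{equation*}
        m^{s+t}\,(2m^\tau)^{st}\,(k/m)^{2st}=\left(2k^2\,m^{\tau+1/t-\sigma_s}\right)^{st}.
    \end{equation*}
    This is less than $1$ for large $m$. Hence for every $k$ there is a graph with $|V|\geq|U|^\tau$ and $|E|=k|V|$ that has no copy of $K_{s,t}'$. So $\tau$ is not a linear exponent, and the linear threshold is at least $\tau>\sigma$.
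\end{proof}

\section{Remarks}\label{sec_remark}

We close with two other uses of the argument and a comment on its limits.

\begin{remark}
    Let $H$ be an $r$-uniform hypergraph, and let $H'$ be its vertex-edge incidence graph. Lemma~\ref{greedy} and Theorem~\ref{general} hold for $H$ with the same proofs, once pairs are replaced by $r$-sets. Let $K_s^r$ be the complete $r$-partite $r$-uniform hypergraph with parts of size $s$, where $r,s\geq2$. Erd\H{o}s~\cite{Erdos} proved that $\ex(m,K_s^r)=O(m^{r-1/s^{r-1}})$. Therefore the linear threshold of $(K_s^r)'$ is at most
    \begin{equation*}
        r-\frac{1}{s^{r-1}}.
    \end{equation*}
    Problem~6.2 of~\cite{KLZ} asks whether this threshold is less than $r$. An affirmative answer due to Janzer is sketched there, without an explicit exponent.
\end{remark}

\begin{remark}
    For $s,t,k\geq2$, let $H$ be obtained from $K_{s,t}$ by replacing its edges with internally disjoint paths of length $k$, so that in $H'$ these paths have length $2k$. Janzer~\cite{Janzer2} proved that $\ex(m,H)=O(m^\sigma)$ with $\sigma=1+\frac{s-1}{sk}$. By Theorem~\ref{general}, a graph with $|V|\geq|U|^\sigma$ and no copy of $H'$ has $O(|V|)$ edges. In this range, the bound of Jiang and Longbrake~\cite[Theorem~1.6]{JL} is $O(|V|\log|U|)$.
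\end{remark}

\begin{remark}
    The bound \eqref{eq:main} is designed for the range $|V|\geq\epsilon|U|^{\sigma_s}$, which is all that Theorem~\ref{main} concerns. For more balanced graphs the regularization method gives more. As noted in~\cite{JL}, it yields $|E|=O(|U|^{1-1/(2s)}|V|^{1/2}+|V|)$ whenever $|U|\leq|V|$, and we do not recover this. Our argument also does not decide whether the linear threshold of $K_{s,t}'$ equals $\sigma_s$ for some finite $t$ when $s\geq2$, which is the substance of Problem~6.1 of~\cite{KLZ}.
\end{remark}

\end{document}
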